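\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\C}{{\cal C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Correlations of all orders in eigenfunctions of local many-body Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A local many-body Hamiltonian has a sparse matrix in a product basis. We determine the correlation between eigenfunction components on basis states that are $n$ couplings apart, for every fixed $n$. It is given by the $n$th Hermite polynomial of the difference between the unperturbed and perturbed energies. Summed over the states $n$ couplings away, this law is proved for every single eigenfunction of a system of $N$ spins, with a relative error $O(\ln N/\sqrt N)$ that is optimal up to the logarithm. Averaged over a narrow energy window, it is proved for single pairs of basis states, together with the formula that replaces it in the tails. Neither chaos nor a classical limit is assumed. Transition probabilities are treated as an application.
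\end{abstract}

\maketitle

\section{Introduction}

The components of energy eigenfunctions (EFs) in a simple basis determine transition amplitudes and enter the theory of thermalization \cite{Deutsch,Srednicki}. Random-matrix theory (RMT) treats them as almost independent Gaussian variables \cite{Mirlin}. The Schr\"odinger equation, however, ties together the components on coupled basis states. In billiards the resulting correlation is Berry's Bessel function \cite{Berry}. In many-body systems, correlations beyond RMT have long been observed \cite{FGI}, and some of them have been traced to locality \cite{SVL}.

Wang and Wang \cite{WW} classified the correlations of a sparse Hamiltonian $H=H_0+V$ by the number $n$ of couplings that separate two basis states. For the first two orders they obtained
\begin{equation}\label{WW}
\C_1\simeq-\frac{\varepsilon}{\ov V\,\ov N},\qquad
\C_2\simeq\frac{\varepsilon^2-\eta\,\ov{V^2}\,\ov N}{\ov W\,\ov N(\ov N-1)} .
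\end{equation}
Here $\varepsilon$ is the unperturbed minus the perturbed energy, and $\ov N$ is the number of couplings per state. The quantities $\ov V$, $\ov{V^2}$ and $\ov W$ are averages of the couplings and their products, and $\eta$ is left undetermined. The derivation averages over both EFs and pairs, and it assumes that these averages factorize.

The closest later work is that of Schoeppl, Dubertrand, Urbina and Richter \cite{SDUR,UR}, who found the covariance for general pairs of Fock states in Bose-Hubbard chains. Their formula is a semiclassical approximation. It requires large occupation numbers, a chaotic mean-field limit and an average over an energy window. In graph theory, Hibino, Lee and Obata \cite{HLO} showed that Hermite polynomials describe the limiting spectra of the distance-$n$ matrices of Cartesian powers. That result concerns traces for independent sites, with $H_0$ absent.

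In this paper, we obtain all orders for interacting spin systems of finite range in any dimension, with proofs and error bounds. The main result, Theorem~\ref{th1}, holds for each individual EF, a setting that the works above do not reach. Theorem~\ref{th2} treats each individual pair after an energy average. Together they identify Eq.~(\ref{WW}) as the first two members of a sequence of Hermite polynomials, fix $\eta$, and correct the prefactor when the couplings are unequal.

Section~\ref{models} specifies the models, and Sec.~\ref{generic} introduces the quantities of interest. Single EFs are treated in Sec.~\ref{single} and single pairs in Sec.~\ref{pair}. Section~\ref{signs} discusses couplings of both signs, Sec.~\ref{apply} gives an application, and Sec.~\ref{concl} concludes.

\section{Models considered}\label{models}

We place $N\ge3$ sites, each with $q$ states, on a graph of bounded degree. The basis states $|i\ra$ are product states. An operator is called \emph{extensive} if it is a sum of terms of bounded norm, each acting on a set of bounded diameter, with a bounded number of terms at each site. ``Bounded'' always means independently of $N$. The absolute row and column sums of an extensive operator are $O(N)$, and so is its norm. The commutator of two extensive operators is extensive.

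We assume only that $H=H_0+V$, where $H_0$ and $V$ are Hermitian and extensive, $H_0|i\ra=E_i^0|i\ra$, and $V_{ii}=0$. The letter $c$ and the symbol $O$ denote constants that depend on the above bounds and on the order $n$. They never depend on $N$, on the eigenstate or on the basis states.

Let $D(i,j)$ be the set of sites at which $i$ and $j$ differ. We collect into one term $v_a$ all elements of $V$ that have the same set $D(i,j)=D_a$. Then $V=\sum_a v_a$, and each nonzero $V_{ij}$ belongs to exactly one term. The term $v_a$ has bounded norm and acts on a set $X_a\supset D_a$ whose diameter is at most a constant $r\ge1$.

Both spin chains of Ref.~\cite{WW} belong to this class. In the defect Ising chain, $V=\lambda\sum_x\sigma^x_x$ flips any one of $\ov N$ spins. In the defect XXZ chain, $V$ exchanges neighboring antiparallel spins. In both, $H_0$ contains the longitudinal fields and the Ising interaction. The two collective models of Ref.~\cite{WW}, LMG and Dicke, are not in the class.

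\section{Generic discussion of the correlation functions}\label{generic}

Join $i$ and $j$ whenever $V_{ij}\ne0$, and let $d(i,j)$ be the distance in this \emph{coupling graph}. The states of order $n$ relative to $i$ form the set
\begin{equation}
S_n(i)=\{j:d(i,j)=n\}.
\end{equation}
For $j\ne i$ this agrees with the classification in Ref.~\cite{WW}, unless paths cancel accidentally. We define the operator $A_n$ by
\begin{equation}
(A_n)_{ij}=\begin{cases}(V^n)_{ij},& d(i,j)=n,\\ 0,&\text{otherwise},\end{cases}
\end{equation}
so that $A_0=1$ and $A_1=V$. We also set
\begin{equation}
Q=V^2-A_2,\qquad \sigma_i^2=Q_{ii}=\sum_j|V_{ij}|^2 .
\end{equation}
An off-diagonal element of $Q$ requires a triangle in the coupling graph. The two chains have none, because each coupling changes a parity: that of the number of up spins (Ising), or of up spins on even sites (XXZ).

The Hermite polynomials of variance $y$ are
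\begin{equation}\label{herm}
h_n(x,y)=\sum_{k\le n/2}\frac{(-1)^k\,n!}{2^k\,k!\,(n-2k)!}\,y^k x^{n-2k}.
\end{equation}
Their generating function is $\sum_n z^nh_n/n!=e^{zx-z^2y/2}$. For operator arguments, the powers of $y$ stand on the left.

There is a simple reason to expect these polynomials. Write $C_{\alpha i}=\la i|E_\alpha\ra$ for the components of the eigenstates. For $j\in S_n(i)$ and any polynomial $f$ of degree below $n$,
\begin{equation}
\sum_\alpha f(E_\alpha)\,C_{\alpha j}C_{\alpha i}^*=f(H)_{ji}=0 .
\end{equation}
The correlation of order $n$ is thus orthogonal to all lower polynomials with respect to the strength function of $|i\ra$, which is asymptotically Gaussian \cite{HMH}. This is only a motivation. It does not exclude higher polynomials, and it says nothing about a single EF.

\section{Correlation functions in a single eigenfunction}\label{single}

\subsection{Structure of the operator $A_n$}\label{struct}

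We first show that the distance $d$ is local. Consider a shortest path from $i$ to $j$, of length at most $n$. Each step uses one term $v_a$ and depends only on the sites in $X_a$, so steps with disjoint sets $X_a$ can be interchanged. Group the steps into clusters connected by overlapping sets. Each cluster covers a region of diameter at most $nr$. This region meets $D(i,j)$, since otherwise the cluster would have no net effect and could be deleted. Two facts follow.

(i) The number $\min\{d(i,j),n+1\}$ depends only on the sites within distance $nr$ of $D(i,j)$.

(ii) Suppose that $D(i,j)$ consists of two parts more than $2nr$ apart. Let $i'$ and $i''$ be obtained from $i$ by making only the changes in the first or the second part. Then
\begin{equation}\label{add}
d(i,j)=d(i,i')+d(i,i'')
\end{equation}
whenever either side is at most $n$. Indeed, no cluster meets both parts, so a shortest path to $j$ splits into paths to $i'$ and $i''$. Conversely, shortest paths to $i'$ and $i''$ occupy disjoint regions and can be concatenated.

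For a sequence $\mathbf a=(a_1,\dots,a_m)$ with $m\le n$, let $G_{\mathbf a}$ be the matrix $v_{a_1}\cdots v_{a_m}$ with all elements at distance $d\neq m$ deleted. Then $A_m=\sum_{\mathbf a}G_{\mathbf a}$. Let $Y_a$ be the $nr$-neighborhood of $X_a$. By (i), $G_{\mathbf a}$ acts on the union of the sets $Y_{a_l}$, and it has bounded norm.

Suppose that $\mathbf a$ splits into subsequences $\mathbf a'$ and $\mathbf a''$ for which these unions are disjoint. Neither subsequence can produce a distance larger than its length. By Eq.~(\ref{add}), the total distance equals $m$ exactly when both produce their full length. Hence
\begin{equation}\label{fact}
G_{\mathbf a}=G_{\mathbf a'}G_{\mathbf a''}.
\end{equation}

We can now use the standard linked-cluster argument. Introduce commuting variables $z_a$, work modulo terms of degree above $n$, and set
\begin{equation}
{\cal A}=\sum_{m=0}^n\frac1{m!}\sum_{\mathbf a}z_{a_1}\cdots z_{a_m}G_{\mathbf a}.
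\end{equation}
If the nonzero variables form two groups with disjoint unions of the $Y_a$, Eq.~(\ref{fact}) shows that ${\cal A}$ is a product of two commuting series. Its logarithm is then a sum of two series, one for each group.

Therefore $\ln{\cal A}$ contains only monomials whose sets $Y_a$ form a connected cluster. The coefficient of such a monomial has bounded norm and acts on that cluster. Putting all $z_a=z$ gives $\ln{\cal A}=\sum_{l=1}^n z^lL_l$ with \emph{extensive} operators $L_l$. Consequently,
\begin{equation}\label{An}
A_n=\sum_{k=1}^n\frac{n!}{k!}\sum_{l_1+\dots+l_k=n}L_{l_1}\cdots L_{l_k},
\end{equation}
where
\begin{equation}
L_1=V,\qquad L_2=-Q/2 .
\end{equation}
Since $L_l$ is a polynomial in the $A_m$, it connects only states with $d\le l$.

\subsection{Action on an eigenstate}

Let $\psi$ be any normalized eigenstate, with energy $E$ and components $C_i$. Put $K=E-H_0$, so that $K_{ii}=-\varepsilon_i$ with $\varepsilon_i=E_i^0-E$. The Schr\"odinger equation reads
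\begin{equation}\label{Seq}
V\psi=K\psi .
\end{equation}
We measure the spread of the EF by
\begin{equation}
m_p=\Big[\sum_i(\varepsilon_i^2+N)^p|C_i|^2\Big]^{1/2},
\end{equation}
which obeys $m_0=1$ and $\sqrt N\,m_p\le m_{p+1}$.

Call $V$ and $K$ \emph{light} letters and give them weight 1. Call $L_2,\dots,L_n$, and all nested commutators formed from $V$, $K$ and the $L_l$, \emph{heavy} letters and give them weight 2. Only a bounded number of heavy letters will occur, and each has norm $O(N)$. The weight of a word (a product of letters) is the sum of the weights of its letters.

\emph{Step 1: rearrangement.} Exchanging a light letter with a neighboring letter produces one additional word, which contains their commutator. The new word has fewer light letters and no fewer heavy ones. Its weight is unchanged if the neighbor is light, and is lower by 1 if the neighbor is heavy. A letter $V$ that reaches the right end can be replaced by $K$, by Eq.~(\ref{Seq}).

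By induction on the number of light letters, a word $W$ of weight at most $p$ gives a bounded linear combination
\begin{equation}\label{normal}
W\psi=\sum \text{const}\times B_1\cdots B_b\,K^u\psi,\quad 2b+u\le p,
\end{equation}
where the $B_l$ are heavy. Since $N^bm_u\le m_p$, we find
\begin{equation}\label{word}
\|W\psi\|\le c\,m_p .
\end{equation}

\emph{Step 2: the energy stays sharp.} Because $(H-E)\psi=0$,
\begin{equation}
(H-E)^kK^p\psi={\rm ad}_H^k(K^p)\,\psi,
\end{equation}
where ${\rm ad}_H=[H,\cdot\,]$. We bound the right side by the familiar count of nested commutators \cite{Araki,AKL}.

Since $|E|\le cN$, the operator $K^p$ is a sum of operators on boundedly many sites, with norms adding up to at most $cN^p$. An operator on $s$ sites fails to commute with at most $cs$ terms of $H$, and each term adds boundedly many sites. Thus
\begin{equation}
\|{\rm ad}_H^k(K^p)\|\le(ck)^kN^p,
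\end{equation}
with $c$ independent of $k\ge1$. H\"older's inequality for the energy distribution of $\phi=K^p\psi$ gives
\begin{align}
\|(H-E)\phi\|&\le\|\phi\|^{1-1/k}\|(H-E)^k\phi\|^{1/k}\notag\\
&\le ck\,N^{p/k}m_p .
\end{align}
Choosing $k=\lceil\ln N\rceil$, we get
\begin{equation}\label{bern}
\|(H-E)K^p\psi\|\le c\,m_p\ln N .
\end{equation}

\emph{Step 3: the commutator is small.} Let $J=[V,K]=[H,K]$. Its norm is in general of order $N$, which is as large as the terms we want to keep. On an eigenstate, however,
\begin{equation}
(H-E)K^p\psi=\sum_{l=0}^{p-1}K^lJK^{p-1-l}\psi .
\end{equation}
Moving $J$ to the left turns the sum into $pJK^{p-1}\psi$ plus words of weight $p$ acting on $\psi$. Equations~(\ref{word}) and (\ref{bern}) therefore give
\begin{equation}\label{J}
\|JK^{p-1}\psi\|\le c\,m_p\ln N .
\end{equation}

\emph{Step 4: replacing $V$ by $K$.} We claim that every word $W$ made of $p\ge1$ light letters satisfies
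\begin{equation}\label{light}
\|(W-K^p)\psi\|\le c\,m_{p-1}\ln N .
\end{equation}
For $p=1$ the left side vanishes. In general, $W\psi$ is brought to $K^p\psi$ by Eq.~(\ref{Seq}) and a bounded number of exchanges $VK\to KV$. Each exchange leaves a term $W_1JW_2\psi$, where $W_1W_2$ has $p-2$ light letters. Moving $J$ to the left costs words of weight $p-1$, which Eq.~(\ref{word}) controls. What remains is
\begin{equation}
JK^{p-2}\psi+J(W_1W_2-K^{p-2})\psi .
\end{equation}
The first term is bounded by Eq.~(\ref{J}). The second vanishes for $p\le3$. For larger $p$, induction bounds it by $cN\,m_{p-3}\ln N\le c\,m_{p-1}\ln N$. This proves the claim.

\subsection{Correlation functions of arbitrary order}

Apply Eq.~(\ref{An}) to $\psi$. Every word containing some $L_l$ with $l\ge3$ has weight at most $n-1$. In the other words, move all factors $Q$ to the left, which again costs words of weight at most $n-1$. The surviving coefficients are those of $e^{zV-z^2Q/2}$ for commuting $V$ and $Q$. Hence
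\begin{equation}
\|A_n\psi-h_n(V,Q)\psi\|\le c\,m_{n-1}.
\end{equation}
By Eq.~(\ref{light}) and $\|Q^k\|\le cN^k$, replacing $V$ by $K$ in $h_n$ costs at most $c\,m_{n-1}\ln N$.

The tails of the EF can be examined with a diagonal weight $w>0$ such that $w_i\le\Gamma w_j$ whenever $V_{ij}\ne0$. The heavy letters produced by rearranging Eq.~(\ref{An}) connect only states with $d\le n$. Their row and column sums therefore give $\|wBw^{-1}\|\le c\,\Gamma^nN$. Moreover, Step 1 shows that $(A_n-K^n)\psi$ has the form (\ref{normal}) with $p=n$ and $b\ge1$ in every term. We have proved the following.

\begin{theorem}\label{th1}
For every $n\ge2$ and every normalized eigenstate $\psi$ of $H$,
\begin{equation}\label{main}
\|A_n\psi-h_n(K,Q)\psi\|\le c\,m_{n-1}\ln N .
\end{equation}
In particular, if the coupling graph has no triangles, then
\begin{equation}\label{comp}
\sum_{j\in S_n(i)}(V^n)_{ij}\,C_j=h_n(-\varepsilon_i,\sigma_i^2)\,C_i+\xi_i ,
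\end{equation}
with $\|\xi\|\le c\,m_{n-1}\ln N$. For every weight $w$ as above,
\begin{equation}\label{tail}
\|w(A_n-K^n)\psi\|\le c_\Gamma N\,\|w(K^2+N)^{(n-2)/2}\psi\| ,
\end{equation}
where $c_\Gamma$ also depends on $\Gamma$.
\end{theorem}

For $n=1$, Eq.~(\ref{comp}) holds with $\xi=0$ and is the Schr\"odinger equation. For higher $n$, the natural scale of the terms is $m_n\ge\sqrt N\,m_{n-1}$. The relative error is therefore $O(\ln N/\sqrt N)$ for every eigenstate, at any energy.

Let ${\cal B}$ be any set of basis states, such as a bin of $\varepsilon$, and let $P=\sum_{i\in\cal B}|C_i|^2>0$. The weighted correlation function of this one EF is
\begin{equation}
\widetilde\C_n=\frac1P\sum_{i\in\cal B}\sum_{j\in S_n(i)}(V^n)_{ij}\,C_i^*C_j .
\end{equation}
Equation~(\ref{comp}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{bin}
\big|\widetilde\C_n-\la h_n(-\varepsilon_i,\sigma_i^2)\ra_{\cal B}\big|\le\frac{c\,m_{n-1}\ln N}{\sqrt P},
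\end{equation}
where the average uses the weights $|C_i|^2/P$.

For most eigenstates, $m_p=O(N^{p/2})$. To see this, note that an extensive Hermitian operator has central moments of order $2p$ that are $O(N^p)$ in the normalized trace, because each traceless term in their expansion must overlap another term. Applying this to $H$ and $H_0$, which have the same trace, shows that the mean of $m_p^2$ over an eigenbasis is $O(N^p)$. For such eigenstates, Eq.~(\ref{bin}) resolves any bin with $P\gg(\ln N)^2/N$.

In the Ising chain, $(V^n)_{ij}=n!\lambda^n$ for all $\binom{\ov N}{n}$ states of $S_n(i)$. The plain average over pairs, $\C_n=\la C_iC_j\ra/\la C_i^2\ra$, is thus
\begin{equation}\label{ising}
\C_n\simeq\frac{h_n(-\varepsilon,\lambda^2\ov N)}{\lambda^n\,\ov N(\ov N-1)\cdots(\ov N-n+1)},
\end{equation}
with the error given by Eq.~(\ref{bin}). The cases $n=1,2$ reproduce Eq.~(\ref{WW}) with $\eta=1$. (Ref.~\cite{WW} labels a second-order pair by its intermediate state, which shifts $\varepsilon$ by a bounded amount.) The next numerator is $-\varepsilon(\varepsilon^2-3\lambda^2\ov N)$.

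Equation~(\ref{tail}) has no absolute error term, so it applies however small the components are. For instance, take $w_i=e^{-\gamma|\varepsilon_i-\varepsilon|}$ with fixed $\gamma$. Whenever $w\psi$ is concentrated near an energy difference $|\varepsilon|\gg\sqrt N$, the leading term $(-\varepsilon_i)^n$ of $h_n$ holds there with relative error $O(N/\varepsilon^2)$.

Finally, the bound (\ref{main}) is optimal up to the logarithm. For $n=2$ the remainder is exactly $[H_0,V]\psi$. The mean of its squared norm over an eigenbasis is
\begin{equation}
q^{-N}\sum_{i,j}|V_{ij}|^2(E_i^0-E_j^0)^2 .
\end{equation}
This is of order $N$ in both chains, and so is the mean of $m_1^2$.

\section{Correlation functions for a single pair}\label{pair}

We now fix $i$ and $j\in S_n(i)$, with $n\ge1$, and average over a Gaussian energy window $g(x)=e^{-x^2/2\delta^2}$:
\begin{equation}\label{Cji}
\C_{ji}(E)=\frac{\sum_\alpha g(E_\alpha-E)\,C_{\alpha j}C^*_{\alpha i}}{\sum_\alpha g(E_\alpha-E)\,|C_{\alpha i}|^2}.
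\end{equation}
Such filtered matrix elements can be written as integrals of transition amplitudes, as in Ref.~\cite{LBC}. We put $\varepsilon=E_i^0-E$ and assume $\sigma_i^2\ge\kappa N$ for a fixed $\kappa>0$, on which constants may now depend. This holds for all $i$ in the Ising chain. In the XXZ chain it holds when a finite fraction of the bonds is antiparallel.

\subsection{Amplitudes at complex time}

Define
\begin{equation}
Z_{ji}(z)=\la j|e^{-z(H-E_i^0)}|i\ra,\qquad R_{ji}=Z_{ji}/Z_{ii}.
\end{equation}
It is known that $Z_{ii}$ has no zeros in a disk independent of $N$ \cite{WA}. We also need bounds on the ratios, so we give the short argument, which follows the site-removal induction of Ref.~\cite{HMS}.

Let the local terms of $H$ have norm at most $h$ and act on at most $\ell$ sites each. For a set $U$ of sites, let $H_U$ be the sum of the terms inside $U$, and put $Z_U=\la i|e^{-zH_U}|i\ra$. Let $M$ and $M'$ be operators of norm at most 1 acting on $S\subset U$.

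Expand the exponential into products of terms. In each product, let $T$ be the set of terms linked to $S$ by a chain of overlapping terms of that product. The other terms act outside $S\cup\ov T$, where $\ov T$ is the support of $T$. Resumming them in the product state $|i\ra$ gives
\begin{equation}\label{clus}
\la i|Me^{-zH_U}M'|i\ra=\sum_T\omega_T\,Z_{U\setminus(S\cup\ov T)} .
\end{equation}
Every term of $T$ occurs at least once, so $|\omega_T|\le\theta^{|T|}$ with $\theta=e^{|z|h}-1$. There are at most $\nu^{|S|+k}$ sets $T$ of size $k$, for a constant $\nu\ge1$. Indeed, a spanning forest rooted in $S$ is specified by choosing, at each of its vertices, a subset of boundedly many neighbors.

Choose $z_0>0$ so that $\nu\sum_{k\ge1}(2^\ell \nu\theta)^k\le1/2$ for $|z|\le z_0$. We show by induction on $|U|$ that
\begin{equation}\label{ind}
|Z_U/Z_{U\setminus x}-1|\le1/2\qquad(x\in U).
\end{equation}
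Take $S=\{x\}$ and $M=M'=1$ in Eq.~(\ref{clus}). The empty set $T$ contributes $Z_{U\setminus x}$. A set of size $k$ removes at most $\ell k$ further sites, and by induction each removal increases $|Z|$ by a factor of at most 2. The choice of $z_0$ then gives Eq.~(\ref{ind}).

It follows that $Z_{ii}\ne0$ and $|\ln Z_{ii}|\le cN$ for $|z|\le z_0$. The same estimate bounds Eq.~(\ref{clus}) by $2(2\nu)^{|S|}|Z_U|$ for general $S$. Since $|j\ra$ is obtained from $|i\ra$ by a unitary on boundedly many sites,
\begin{equation}\label{bounds}
|R_{ji}(z)|\le c,\qquad \la j|e^{-\beta H}|j\ra\le c\,\la i|e^{-\beta H}|i\ra
\end{equation}
for $|z|\le z_0$ and real $|\beta|\le z_0$.

Finally, $(H^m)_{ji}=0$ for $m<n$, and $(H^n)_{ji}=(V^n)_{ji}$. Cauchy's estimates show that $(V^n)_{ji}$ is bounded and that, for $|z|\le z_0/2$,
\begin{equation}\label{R}
R_{ji}(z)=\frac{(-z)^n}{n!}(V^n)_{ji}+O(|z|^{n+1}).
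\end{equation}
In the same disk, $|R_{ji}'|\le c|z|^{n-1}$ and $|R_{ji}''|\le c$.

\subsection{The energy average}

For any real $\beta$, with $z=\beta+\ii t$, we have
\begin{equation}
g(x)=\frac{\delta}{\sqrt{2\pi}}\int dt\,e^{\delta^2z^2/2-zx}.
\end{equation}
Therefore
\begin{equation}\label{int}
\C_{ji}=\frac{\int dt\,e^{\delta^2z^2/2-z\varepsilon}Z_{ji}(z)}{\int dt\,e^{\delta^2z^2/2-z\varepsilon}Z_{ii}(z)} .
\end{equation}

Assume $\delta^2\le N$ and set $\Phi(z)=\ln Z_{ii}(z)+\delta^2z^2/2$. Then $\Phi'(0)=0$ and
\begin{equation}
\Phi''(0)=\Delta^2\equiv\sigma_i^2+\delta^2 .
\end{equation}
Both $\Phi''$ and $\Phi'''$ are $O(N)$ for $|z|\le z_0/2$. Hence there is a constant $z_1\le z_0/4$ such that ${\rm Re}\,\Phi''\ge\kappa N/2$ for $|z|\le2z_1$.

For $|\varepsilon|\le\kappa z_1N/2$, we choose $\beta\in[-z_1,z_1]$ to solve $\Phi'(\beta)=\varepsilon$. With $\tau^2=\Phi''(\beta)$ and
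\begin{equation}
\rho=|\varepsilon|/N+N^{-1/2},
\end{equation}
Taylor's formula gives $|\beta|\le c\rho$ and
\begin{equation}\label{bt}
\beta=\varepsilon/\Delta^2+O(\rho^2),\qquad \tau^{-2}=\Delta^{-2}+O(\rho/N).
\end{equation}

Divide both integrands in Eq.~(\ref{int}) by $e^{\Phi(\beta)-\beta\varepsilon}$. The Cauchy-Schwarz inequality and Eq.~(\ref{bounds}) give $|Z_{ji}(\beta+\ii t)|\le cZ_{ii}(\beta)$ for all $t$, and the same holds for $Z_{ii}$. The region $|t|>z_1$ therefore contributes at most $c\,e^{-\delta^2z_1^2/2}$ to either integral. This is $O(N^{-n-2})$ if $\delta^2\ge c_1\ln N$ for a large enough constant $c_1$.

For $|t|\le z_1$, the integrand of the denominator is
\begin{equation}
p(t)=e^{\Phi(\beta+\ii t)-\Phi(\beta)-\ii t\varepsilon},
\end{equation}
and that of the numerator is $p(t)R_{ji}(\beta+\ii t)$. We have $|p(t)|\le e^{-\kappa Nt^2/4}$ and $\ln p=-\tau^2t^2/2+O(N|t|^3)$. Hence
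\begin{equation}\label{gauss}
|p(t)-e^{-\tau^2t^2/2}|\le cN|t|^3e^{-\kappa Nt^2/4}.
\end{equation}
The denominator is thus $\sqrt{2\pi}\,\tau^{-1}[1+O(N^{-1/2})]$.

In the numerator, separate the constant $R_{ji}(\beta)$ and use
\begin{equation}
|R_{ji}(\beta+\ii t)-R_{ji}(\beta)|\le c|t|(|\beta|+|t|)^{n-1}.
\end{equation}
By Eq.~(\ref{gauss}), replacing $p$ with the Gaussian in both integrals changes their ratio by $O(\rho^{n-1}/N)$. So
\begin{equation}\label{avg}
\C_{ji}=\big\la R_{ji}(\beta+\ii t)\big\ra_t+O(\rho^{n-1}/N).
\end{equation}
Here $t$ is a centered Gaussian of variance $\tau^{-2}$, restricted to $|t|\le z_1$.

We evaluate this average in two ways. First, expand in $t$. The linear term averages to zero and $R_{ji}''$ is bounded, so the average is $R_{ji}(\beta)+O(1/N)$. Second, insert Eq.~(\ref{R}). Up to an exponentially small error,
\begin{equation}
\la(-\beta-\ii t)^n\ra_t=h_n(-\beta,\tau^{-2}).
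\end{equation}
By Eq.~(\ref{bt}) and $1/N\le\rho^2$, this equals $\Delta^{-2n}h_n(-\varepsilon,\Delta^2)+O(\rho^{n+1})$. We arrive at the following result.

\begin{theorem}\label{th2}
Fix $n\ge1$ and $\kappa>0$. There are constants $c_1,c_2>0$ such that the following holds for all large $N$. Let $\sigma_i^2\ge\kappa N$, $j\in S_n(i)$, $c_1\ln N\le\delta^2\le N$ and $|\varepsilon|\le c_2N$. Then
\begin{equation}\label{pairH}
\C_{ji}(E)=\frac{(V^n)_{ji}}{n!\,\Delta^{2n}}\,h_n(-\varepsilon,\Delta^2)+O(\rho^{n+1}),
\end{equation}
and
\begin{equation}\label{pairT}
\C_{ji}(E)=\frac{\la j|e^{-\beta H}|i\ra}{\la i|e^{-\beta H}|i\ra}+O(1/N).
\end{equation}
Here $\beta$ is the solution of
\begin{equation}
\frac{\la i|He^{-\beta H}|i\ra}{\la i|e^{-\beta H}|i\ra}=E+\delta^2\beta .
\end{equation}
\end{theorem}

The scale of the main term in Eq.~(\ref{pairH}) is $\rho^n$, so the Hermite law holds throughout $|\varepsilon|\ll N$. For windows with $\delta^2\le\sqrt N$, one may replace $\Delta$ by $\sigma_i$ within the error. No condition on triangles is needed.

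At first order, $\C_{ji}\simeq-\varepsilon V_{ji}/\sigma_i^2$. The correlation of a pair is proportional to its own coupling, so the two are not independent, as the factorization in Ref.~\cite{WW} assumes. For real couplings, the plain average over $j$ is
\begin{equation}
\C_1\simeq-\frac{\varepsilon\,\ov V}{\ov N\,\ov{V^2}} .
\end{equation}
This differs from Eq.~(\ref{WW}) by the factor $\ov V^2/\ov{V^2}$, which is 1 only for equal couplings.

When $\varepsilon$ is proportional to $N$, Eq.~(\ref{pairT}) takes over. For $n=1$,
\begin{equation}
R_{ji}=-\beta V_{ji}+\frac{\beta^2}{2}\big[(E_j^0-E_i^0)V_{ji}+(V^2)_{ji}\big]+O(\beta^3).
\end{equation}
In the tails, pairs with equal couplings thus have different correlations, according to the unperturbed energy that the transition transfers.

\section{Couplings with nonhomogeneous signs}\label{signs}

Ref.~\cite{WW} also considered couplings $\pm\lambda$ and proposed that the first-order correlations on the two kinds of pairs obey $\C_1^+\simeq-\C_1^-$. Neither theorem above restricts the signs. For local $V$, Eq.~(\ref{pairH}) therefore proves this relation for $|\varepsilon|\ll N$.

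The numerical test in Ref.~\cite{WW} reversed the signs of randomly chosen matrix elements. Such a perturbation is still sparse but is no longer local, and the relation then fails at leading order. To see this, give the couplings of the Ising chain independent signs with mean $\mu$. For $j\in S_1(i)$ there is the exact identity
\begin{equation}\label{third}
\sum_\alpha(E_\alpha-E_i^0)^3C_{\alpha j}C_{\alpha i}=(V^3)_{ji}+(E_j^0-E_i^0)^2V_{ji}.
\end{equation}

Among the three-step paths from $i$ to $j$, there are $2\ov N-1$ that retrace a step, and each contributes $\lambda^2V_{ji}$. The other $\ov N-1$ paths go around a square and use three distinct other couplings. Given $V_{ji}=\pm\lambda$, the mean of Eq.~(\ref{third}) is therefore
\begin{equation}
\lambda^3\ov N(\pm2+\mu^3)+O(1).
\end{equation}

If the two correlation functions, averaged over all EFs, were opposite, these third moments would be opposite too. Their sum is instead a fraction $\mu^3$ of $2\lambda^3\ov N$. For the value $\mu=0.4$ used in Ref.~\cite{WW}, this is only $6.4\%$, but it does not decrease with $N$.

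The Hermite law would give $\pm3\lambda^3\ov N$ for these moments. The example thus also shows that sparsity alone does not imply that law.

\section{An application}\label{apply}

Consider an initial state $|i\ra$ with $\sigma_i^2\ge\kappa N$. Its survival amplitude is $s_i(t)=Z_{ii}(\ii t)$, up to a phase. The probability of having moved a distance $n$ is
\begin{equation}
F_n(t)=|s_i(t)|^2\sum_{j\in S_n(i)}|R_{ji}(\ii t)|^2 .
\end{equation}
Ref.~\cite{WW} argued that $F_1\simeq|\dot s_i|^2/(\ov N\,\ov V^2)$ when the couplings are nearly equal.

We have $\dot s_i=-\ii\sum_jV_{ij}Z_{ji}(\ii t)$. Hence $|\dot s_i|^2/\sigma_i^2$ is the squared length of the projection of the vector $(Z_{ji})_{j\in S_1(i)}$ onto the direction $(V_{ji})$. By Eq.~(\ref{R}), the orthogonal part has squared length at most $cNt^4|s_i|^2$, while $F_1\ge\kappa Nt^2|s_i|^2/2$ for small $t$. So there is a time $t_0$, independent of $N$, such that for $|t|\le t_0$
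\begin{equation}
F_1(t)=\frac{|\dot s_i(t)|^2}{\sigma_i^2}\,[1+O(t^2)] .
\end{equation}
This holds for arbitrary local couplings and far beyond the decay time $1/\sigma_i$.

For higher orders we need the sum rule
\begin{equation}\label{sum}
\sum_{j\in S_n(i)}|(V^n)_{ji}|^2=n!\,\sigma_i^{2n}+O(N^{n-1}).
\end{equation}
By Eq.~(\ref{fact}), each set of $n$ labels with disjoint $Y_a$ contributes $n!\,v_{a_1}\cdots v_{a_n}|i\ra$ to $A_n|i\ra$. Different such sets change different sets of sites and give orthogonal vectors. The remaining sequences affect only $O(N^{n-1})$ bounded components. Since $\sigma_i^2=\sum_a\|v_a|i\ra\|^2$, Eq.~(\ref{sum}) follows.

Combining it with Eq.~(\ref{R}) and $|S_n(i)|\le cN^n$, we get, for $|t|\le t_0$,
\begin{equation}
F_n(t)=|s_i(t)|^2\,\frac{(\sigma_it)^{2n}}{n!}\,[1+O(|t|+N^{-1})].
\end{equation}
The Taylor coefficients of $\ln Z_{ii}$ are real, so $\ln|s_i|^2=-\sigma_i^2t^2+O(Nt^4)$. On the time scale $1/\sigma_i$, the distance traveled is therefore asymptotically Poisson distributed with mean $\sigma_i^2t^2$.

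\section{Conclusions}\label{concl}

We have shown that EF correlations of every fixed order in local spin systems are governed by Hermite polynomials. The law holds in each individual eigenstate after a sum over pairs, and for individual pairs after an average over a narrow window. The proofs apply equally to integrable and localized systems. These correlations are therefore a consequence of locality and cannot by themselves serve as a signature of chaos.

Our results do not cover orders that grow with $N$ or collective models such as LMG and Dicke. For single pairs, they also stop at $|\varepsilon|=c_2N$. These cases are left for future work.

\end{document}
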